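\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ple}{\partial E}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\bbox}{\hfill\vrule height.6em width.6em depth0em\medskip}

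\title{An Elementary Proof of the Wiener-Type Condition
for Quasi-Minima of Variational Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The power-type Wiener condition of DiBenedetto and Gianazza for
Q-minima is derived from two explicit comparison functions and the
inequalities of Sobolev and Poincar\'e. The proof uses no Harnack
inequality, covering lemma or obstacle problem.
\end{abstract}

\section{Introduction}\label{S:1}
Fix $1<p\le N$ and a bounded open set $E\subset\rn$. We consider
Carath\'eodory integrands $f$ on $E\times\mathbb{R}^{N+1}$ with the
growth
\begin{equation}\label{Eq:1:1}
C_o|\xi|^p\le f(x,s,\xi)\le C_1|\xi|^p,\qquad 0<C_o\le C_1.
\end{equation}
Following Giaquinta and Giusti (\cite{GG}), we call $u\in W^{1,p}(E)$
a Q-minimum, with constant $Q\ge1$, if
\begin{equation}\label{Eq:1:2}
\int_{\supp\eta}f(x,u,Du)\,dx\le
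Q\int_{\supp\eta}f\big(x,u+\eta,D(u+\eta)\big)\,dx
\end{equation}
whenever $\eta\in W^{1,p}(E)$ has compact support in $E$. The boundary
datum is a function $g\in W^{1,p}_{\loc}(\rn)\cap C(\rn)$ such that
\begin{equation}\label{Eq:1:3}
u-g\in W^{1,p}_o(E).
\end{equation}
The {\it data} are the numbers $N$, $p$ and $\Lambda=QC_1/C_o$.

For $y\in\ple$, the size of $E^c$ in the ball $B_t(y)$ is measured by
the relative capacity
\begin{equation}\label{Eq:1:4}
\dl(t)=t^{p-N}\inf_\psi\int_{B_{2t}(y)}|D\psi|^p\,dx,
\end{equation}
where $\psi$ ranges over the functions in
$W^{1,p}_o(B_{2t}(y))\cap C(\bar B_{2t}(y))$ with $\psi\ge1$ on
$E^c\cap\bar B_t(y)$. It is bounded by a constant depending only on
$N$ and $p$. We write
\begin{equation*}
I_\eps(\rho,r)=\int_\rho^r\dl(t)^{\frac1\eps}\,\frac{dt}t,\qquad
\om(r)=\essosc_{E\cap B_r(y)}u,\qquad
\sigma(r)=\osc_{\ple\cap B_r(y)}g.
\end{equation*}
This note gives a new proof of the main theorem of \cite{DG}.

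\begin{theorem}\label{Thm:1:1}
There are constants $\eps,c\in(0,1)$, depending only on the data, such
that every Q-minimum $u$ with boundary datum $g$ satisfies
\begin{equation}\label{Eq:1:5}
\om(\rho)\le4\max\Big\{\sup_{\rho\le r\le R}\sigma(r)\,
e^{-cI_\eps(\rho,r)}\,;\ \om(R)\,e^{-cI_\eps(\rho,R)}\Big\}
\end{equation}
for all $y\in\ple$ and all $0<\rho<R$. If $I_\eps(\rho,1)\to\infty$ as
$\rho\to0$, then $u(x)$ has essential limit $g(y)$ as $x\to y$ in $E$.
\end{theorem}

In \cite{DG} the capacity is taken relative to $\rn$ if $p<N$, and
relative to $B_2(y)$ if $p=N$. For $t<1$ both choices give a smaller
$\dl(t)$, so the theorem, with $R=1$, holds for them as well.

\begin{remark}\label{Rmk:1:1}{\normalfont
The estimate (1.8) in the arXiv version of \cite{DG} is printed with
$\sigma(\rho)$ in place of the supremum, and with $c=1$. The iteration
at the end of that paper leads instead to an estimate of the form
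(\ref{Eq:1:5}), and both corrections are necessary. To see this, take
$N=3$, $p=2$, $f=|\xi|^2$, $E=B_2(0)\cap[x_3>0]$, $y=0$ and $R=1$. For
either capacity, $\dl(t)$ equals a constant $\dl_o\ge2\pi$ for $t<1$.
The function
\[
u=g=\operatorname{Im}\,(x_1+\rho+i|x_3|)^\alpha,\qquad 0<\alpha\le1,
\]
is harmonic in $E$, with $\sigma(\rho)=0$, $\om(1)\le2$ and
$\om(\rho)\ge\rho^\alpha\sin\frac{\alpha\pi}4$. Choosing
$\alpha<c\dl_o^{1/\eps}$ and letting $\rho\to0$ shows that the supremum
cannot be replaced by $\sigma(\rho)$, whatever the constants. For
$\alpha=1$ one has $u=x_3$ in $E$ and $\sigma(1)=0$, which forces
$c\dl_o^{1/\eps}\le1$ and excludes $c=1$. If $\dl$ is renormalized so
that $\dl\le\frac12$, then $c$ can be removed by decreasing $\eps$.}
\end{remark}

\subsection{Novelty and Significance}\label{S:1:1}
For harmonic functions, regularity of $y$ is equivalent to the
divergence of $I_1$ (Wiener \cite{W}). Divergence of $I_{p-1}$ was shown
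to suffice by Maz'ya (\cite{Maz}) for the $p$-Laplacian, and by Gariepy
and Ziemer (\cite{GZ}) for quasi-linear equations. For Q-minima, Ziemer
(\cite{Z}) found a sufficient condition whose integrand is exponentially
small in a negative power of $\dl$.

We know of two proofs of a condition of power type. That of DiBenedetto
and Gianazza (\cite{DG}) rests on Tolksdorf's Caccioppoli inequality
with arbitrary cutoff functions (\cite{T}), and on the weak Harnack
inequality of DiBenedetto and Trudinger (\cite{DT}). The latter requires
De Giorgi's iteration, his lemma on shrinking level sets, and the
Krylov--Safonov covering argument. That of J.~Bj\"orn (\cite{B}) rests on
Martio's estimates for quasiminimizing potentials (\cite{M}), together
with an obstacle problem and a pasting lemma (\cite{BM}). It also gives
an explicit exponent independent of $N$, which we do not pursue.

The present proof uses none of these results. A Q-superminimum $V$ in
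the unit ball is compared with the cones $k(1-|x|)$, and then with a
geometric mean of $V$ and these cones. The second comparison bounds the
weighted energy of a small power of $V/(1-|x|)$, with a {\it small}
constant $\gm\eps^{p-1}$ on the right-hand side. A Hardy--Poincar\'e
inequality then absorbs that side in one step. This replaces the weak
Harnack inequality, which in fact comes out as a by-product
(Remark~\ref{Rmk:2:1}).

The comparison with geometric means and the absorption are what we have
not found in the literature. The other ingredients are known.
Lemma~\ref{Lm:2:1} is a form of De Giorgi's lemma (\cite{DeG}); the use
of a differential inequality in place of his iteration appears in Tilli
(\cite{Ti}). Lemma~\ref{Lm:2:2} is a counterpart of
\cite[Proposition~3.1]{DG}. From \cite[\S3.2]{DG}, where they are credited
to earlier work, we take the integration over levels and the use of a
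small power as a test function for the capacity. The truncation and the
alternative in \S\ref{S:3} also follow \cite{DG}. Lemma~\ref{Lm:2:3} is
a case of the inequality of Boas and Straube (\cite{BS}), and weighted
Poincar\'e inequalities have served in regularity theory since Moser
(\cite{Mo}). All three lemmas are proved below.

\section{Main Tools in the Proof of Theorem~\ref{Thm:1:1}}\label{S:2}
We write $B_r=B_r(0)$ and $B=B_1$. The letter $\gm$ stands for positive
constants that depend only on the data; in particular, in the three
lemmas they do not depend on $\eps$.

In this section $V\in W^{1,p}(B)$ is a bounded function such that
\begin{equation}\label{Eq:2:1}
\int_{[w>V]}|DV|^p\,dx\le\Lambda\int_{[w>V]}|Dw|^p\,dx
\end{equation}
for all $w\in W^{1,p}(B)$ with $w\ge V$ and $w-V$ compactly supported
in $B$. It is normalized by
\begin{equation}\label{Eq:2:2}
V\ge1\ \text{ in }B,\qquad \essinf_{B_{1/2}}V<2.
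\end{equation}
Set
\[
\vp=1-|x|,\qquad h=\frac V\vp\ge1,\qquad A_k=[h<k]=[V<k\vp].
\]
Then $|D\vp|=1$. Moreover $\vp>1/k$ on $A_k$, so $A_k$ is compactly
contained in $B$.

\subsection{Comparison with Cones}
\begin{lemma}\label{Lm:2:1}
There is $\nu>0$, depending only on the data, such that $|A_5|\ge\nu$.
\end{lemma}
\pf The choice $w=\max\{V,k\vp\}$ in (\ref{Eq:2:1}) gives
$\int_{A_k}|DV|^p\,dx\le\Lambda k^p|A_k|$. Hence, for $4\le k\le5$, by
the Sobolev inequality in $W^{1,1}_o(B)$ and H\"older's inequality,
\[
\Phi(k):=\int_B(k\vp-V)_+\,dx
\le\gm|A_k|^{\frac1N}\int_{A_k}\big(k+|DV|\big)\,dx
\le\gm|A_k|^{\frac{N+1}N}.
\]
The function $\Phi$ is Lipschitz, and it is positive on $[4,5]$ by
(\ref{Eq:2:2}). For a.e.\ $k\in(4,5)$,
\[
\Phi'(k)=\int_{A_k}\vp\,dx\ge\tfrac15|A_k|
\ge\gm^{-1}\Phi(k)^{\frac N{N+1}}.
\]
Thus $\big(\Phi^{\frac1{N+1}}\big)'\ge\gm^{-1}$ a.e.\ in $(4,5)$, and
therefore $5|A_5|\ge\Phi(5)\ge\gm^{-1}$.\bbox

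\subsection{Comparison with Geometric Means}
\begin{lemma}\label{Lm:2:2}
Let $0<\eps\le\frac12$ and $F=h^{\eps/p}$. Then
\begin{equation}\label{Eq:2:3}
\int_B\vp^p|DF|^p\,dx\le
\gm\eps^{p-1}\int_B\big(\vp^p|DF|^p+F^p\big)\,dx<\infty.
\end{equation}
\end{lemma}
\pf From $V=\vp h$ we get $\vp|Dh|\le|DV|+h$. Since $h\ge1$, this gives
$\vp|DF|\le|DV|+F$. Also $F^p=V^\eps\vp^{-\eps}$ is integrable. So the
integrals are finite.

For $k>0$ and $\beta=2\eps/p<1$, take in (\ref{Eq:2:1})
\[
w=\max\big\{V,(k\vp)^{1-\beta}V^\beta\big\}.
\]
Then $[w>V]=A_k$. On this set $w=k^{1-\beta}\vp h^\beta$, so that
\[
|Dw|\le\Big(\frac kh\Big)^{1-\beta}\big(\beta\vp|Dh|+h\big).
\]
Using $\vp|Dh|\le|DV|+h$ again, and $k/h>1$ on $A_k$, we obtain
\[
\int_{A_k}\vp^p|Dh|^p\,dx\le\gm\int_{A_k}
\Big(\frac kh\Big)^{p-2\eps}\big(\eps^p\vp^p|Dh|^p+h^p\big)\,dx.
\]
Integrate this against $k^{\eps-p-1}dk$ on $(0,\infty)$. A point $x$
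belongs to $A_k$ exactly when $k>h(x)$, so Tonelli's theorem gives
\[
\frac1{p-\eps}\int_Bh^{\eps-p}\vp^p|Dh|^p\,dx\le
\frac\gm\eps\int_Bh^{\eps-p}\big(\eps^p\vp^p|Dh|^p+h^p\big)\,dx.
\]
Since $\eps^ph^{\eps-p}|Dh|^p=p^p|DF|^p$, multiplication by $\eps^p$
yields (\ref{Eq:2:3}).\bbox

\subsection{A Hardy--Poincar\'e Inequality and the Choice of $\eps$}
\begin{lemma}\label{Lm:2:3}
For $0<\eps\le\frac12$, the function $F=h^{\eps/p}$ satisfies
\begin{equation}\label{Eq:2:4}
\int_BF^p\,dx\le\gm\Big(1+\int_B\vp^p|DF|^p\,dx\Big).
\end{equation}
\end{lemma}
\pf As $F$ and $\vp|DF|$ are in $L^p(B)$, the functions
$(\vp-\tau)_+F^p$ converge to $\vp F^p$ in $W^{1,1}(B)$ as $\tau\to0$.
So $\dvg(x\vp F^p)$ has integral zero over $B$. Since
$\dvg(x\vp)=(N+1)\vp-1$,
\[
\int_BF^p\,dx\le(N+1)\int_B\vp F^p\,dx+p\int_B\vp F^{p-1}|DF|\,dx.
\]
Outside the ball $B'=[\vp>\frac1{2N+2}]$ we have $(N+1)\vp\le\frac12$.
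This and Young's inequality give
\[
\int_BF^p\,dx\le\gm\int_{B'}F^p\,dx+\gm\int_B\vp^p|DF|^p\,dx.
\]
The function $(F-5)_+$ vanishes on $A_5$. This set lies in $B'$ because
$N\ge2$, and it has measure at least $\nu$ by Lemma~\ref{Lm:2:1}. By
Poincar\'e's inequality in $B'$,
\[
\int_{B'}(F-5)_+^p\,dx\le\gm\int_{B'}|DF|^p\,dx
\le\gm\int_B\vp^p|DF|^p\,dx,
\]
and (\ref{Eq:2:4}) follows.\bbox

\begin{proposition}\label{Prop:2:1}
There is $\eps\in(0,\frac12]$, depending only on the data, such that
\begin{equation}\label{Eq:2:5}
\int_B\big|D\big(\vp^{1-\frac\eps p}V^{\frac\eps p}\big)\big|^p\,dx
\le\gm.
\end{equation}
\end{proposition}
\pf By (\ref{Eq:2:3}) and (\ref{Eq:2:4}), the finite number
$X=\int_B\vp^p|DF|^p\,dx$ satisfies
\[
X\le\gm\eps^{p-1}(1+X).
\]
Fix $\eps$ so that $\gm\eps^{p-1}\le\frac12$. Then $X\le1$, and
$\int_BF^p\,dx\le\gm$ by (\ref{Eq:2:4}). The function in (\ref{Eq:2:5})
is $\vp F$, and $|D(\vp F)|\le\vp|DF|+F$.\bbox

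\begin{remark}\label{Rmk:2:1}{\normalfont
The bound $\int_BV^\eps\,dx\le\int_BF^p\,dx\le\gm$ is the weak Harnack
inequality for $V$. It is not needed in what follows.}
\end{remark}

\section{Proof of Theorem~\ref{Thm:1:1}}\label{S:3}
Let $y=0$, and let $\eps$ be the number fixed in
Proposition~\ref{Prop:2:1}. Everything proved for $(u,g)$ holds also for
$(-u,-g)$.

\subsection{Two Consequences of the Definitions}
First, for every non-negative $\psi\in W^{1,p}_o(E)$,
\begin{equation}\label{Eq:3:1}
\int_{[\psi>0]}|Du|^p\,dx\le\Lambda\int_{[\psi>0]}|D(u-\psi)|^p\,dx.
\end{equation}
Indeed, let $\psi_j\in C_o^\infty(E)$ converge to $\psi$ in $W^{1,p}(E)$
and a.e. For $\tau>0$, (\ref{Eq:1:1}) and (\ref{Eq:1:2}) with
$\eta=-(\psi_j-\tau)_+$ give
\[
\int_{[\psi_j>\tau]}|Du|^p\,dx\le
\Lambda\int_{[\psi_j\ge\tau]}|D(u-\psi_j)|^p\,dx.
\]
Now let $j\to\infty$, and then $\tau\to0$.

Second, $u$ is bounded. By (\ref{Eq:1:3}), $u$ is the limit in
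$W^{1,p}(E)$ of continuous functions $u_j$ with
$u_j-g\in C_o^\infty(E)$. If $\ell>\max_{\ple}g$, then $(u_j-\ell)_+$
vanishes near $\ple$, so $\psi=(u-\ell)_+$ belongs to $W^{1,p}_o(E)$.
By (\ref{Eq:3:1}), $D\psi=0$, that is, $u\le\ell$. The lower bound is
obtained from $-u$.

\subsection{Estimating the Supremum Near $y$ by the Capacity}
\begin{proposition}\label{Prop:3:1}
There is $c_o\in(0,1)$, depending only on the data, such that for all
$t>0$ and all $\ell>\sup_{\ple\cap B_{2t}}g$,
\begin{equation}\label{Eq:3:2}
\essup_{E\cap B_t}(u-\ell)_+\le
\big(1-c_o\dl(t)^{\frac1\eps}\big)\essup_{E\cap B_{2t}}(u-\ell)_+.
\end{equation}
\end{proposition}
\pf By scaling we may take $B_{2t}=B$. We may also assume that
$M=\essup_{E\cap B}(u-\ell)_+$ is positive. Define
\[
v=1-\frac{(u-\ell)_+}M,\qquad
v_j=\Big(1-\frac{(u_j-\ell)_+}M\Big)_+\qquad\text{in }E\cap B,
\]
and $v=v_j=1$ in $B\setminus E$. Near each point of $\ple\cap B$ we have
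$u_j=g<\ell$, hence $v_j=1$. So the $v_j$ are continuous in $B$, take
values in $[0,1]$, and converge to $v$ in $W^{1,p}(B)$.

We check that $v$ has the property (\ref{Eq:2:1}). Let $w\ge v$, with
$w-v\in W^{1,p}(B)$ compactly supported in $B$. The function
$\psi=\min\{w-v,1-v\}$ belongs to $W^{1,p}_o(E\cap B)$, being the limit
of the functions $\min\{w-v,1-v_j\}$, which have compact support in
$E\cap B$. On the set $[\psi>0]=[w>v]\cap[v<1]$,
\[
u=\ell+M(1-v),\qquad u-M\psi=\ell+M\big(1-\min\{w,1\}\big).
\]
Since $Dv=0$ a.e.\ on $[v=1]$, inequality (\ref{Eq:3:1}) for $M\psi$
gives (\ref{Eq:2:1}) for $v$.

Take any $m>\essinf_{B_{1/2}}v$. Then $V=1+v/m$ satisfies
(\ref{Eq:2:1}) and (\ref{Eq:2:2}). Because $\eps<1$, we have
$\vp^{1-\eps/p}\in W^{1,p}_o(B)$. Therefore the functions
\[
2\vp^{1-\frac\eps p}(m+v_j)^{\frac\eps p}
\]
are admissible in (\ref{Eq:1:4}): they lie in
$W^{1,p}_o(B)\cap C(\bar B)$ and are at least $1$ on
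$E^c\cap\bar B_{1/2}$. They converge in $W^{1,p}(B)$ to
$2m^{\eps/p}\vp^{1-\eps/p}V^{\eps/p}$, and so Proposition~\ref{Prop:2:1}
gives
\[
\dl(t)\le\gm m^\eps.
\]
By the choice of $m$, it follows that $v\ge c_o\dl(t)^{1/\eps}$ a.e.\ in
$B_{1/2}$. This is (\ref{Eq:3:2}).\bbox

\subsection{Estimating the Oscillation Near $y$ by the Wiener Integral}
Set $c=c_o/4$. As $\dl$ is bounded, we may assume that
$c\,\dl^{1/\eps}\le1$. If $\om(2t)>2\sigma(2t)$, then, after possibly
changing the signs of $u$ and $g$,
\[
\ell:=\essup_{E\cap B_{2t}}u-\tfrac14\om(2t)>\sup_{\ple\cap B_{2t}}g.
\]
With this level, (\ref{Eq:3:2}) shows that the supremum of $u$ drops by
at least $c\,\dl(t)^{1/\eps}\om(2t)$ from $E\cap B_{2t}$ to $E\cap B_t$.
Hence
\begin{equation}\label{Eq:3:3}
\om(t)\le e^{-c\,\dl(t)^{1/\eps}}\om(2t).
\end{equation}

If (\ref{Eq:3:3}) holds for all $\rho<t<s/2$, where $s\ge\rho$, then
\begin{equation}\label{Eq:3:4}
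\om(\rho)\le2\,\om(s)\,e^{-cI_\eps(\rho,s)}.
\end{equation}
This is clear if $\om(\rho)=0$ or $s\le2\rho$. Otherwise, take logarithms
in (\ref{Eq:3:3}) and integrate against $dt/t$. Since $\om$ is
non-decreasing,
\[
cI_\eps\big(\rho,\tfrac s2\big)\le
\int_{s/2}^s\ln\om(t)\,\frac{dt}t-\int_\rho^{2\rho}\ln\om(t)\,\frac{dt}t
\le\ln\frac{\om(s)}{\om(\rho)},
\]
while $cI_\eps(\frac s2,s)\le\ln2$.

Now let $S=\{r\in[\rho,R]:\om(r)\le2\sigma(r)\}$. If $S$ is empty,
(\ref{Eq:3:4}) holds with $s=R$. If not, it holds with $s=\inf S$, and
$\om(s)\le\om(r)\le2\sigma(r)$ for every $r\in S$; we then let $r\to s$
within $S$. In both cases we obtain (\ref{Eq:1:5}).

Finally, suppose that the Wiener integral diverges. Given $\ell>g(y)$,
choose $s$ with $\ell>\sup_{\ple\cap B_s}g$. By (\ref{Eq:3:2}), the
non-decreasing function $t\mapsto\essup_{E\cap B_t}(u-\ell)_+$ satisfies
(\ref{Eq:3:3}) for $t<s/2$. It therefore satisfies (\ref{Eq:3:4}), and
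tends to zero as $t\to0$. The same argument for $-u$ shows that $u$ has
essential limit $g(y)$ at $y$.\bbox

\end{document}
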